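# Axial symmetry of spherical Onsager vortices: Lin's conjecture outside a bounded range of γ

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2000 C.-S. Lin conjectured that every solution of the mean field equation of the spherical Onsager vortex is axially symmetric when $\beta\le16\pi$ and $\gamma>0$. We prove the conjecture, on the whole range $\beta\le 16\pi$, for all $\gamma\le1$ and for all $\gamma$ above an absolute constant. For the remaining $\gamma$ we show that a solution is axially symmetric as soon as one specified pole is a critical point. The proofs count the tangencies between a solution and its mirror image.

## 1. Introduction

Fix a unit vector $n\in\mathbb R^3$. We study smooth solutions of

$$
\Delta v+\frac{e^{\beta v-\gamma\langle n,x\rangle}}{\int_{\mathbb S^2}e^{\beta v-\gamma\langle n,x\rangle}}-\frac1{4\pi}=0\qquad\text{on }\mathbb S^2. \tag{1.1}
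$$

"Axially symmetric" always refers to the axis $n$.

**Conjecture** (Lin [L1]; Conjecture C in [GM1], Conjecture B in [BGJM]). *If $\gamma>0$ and $\beta\le16\pi$, every solution of (1.1) is axially symmetric.*

### Previous results

Lin [L1] proved the conjecture for $\beta<8\pi$. For $\beta=8\pi$ there is no solution, by (2.3) below. For $8\pi<\beta\le16\pi$, put $b=\beta/8\pi\in(1,2]$. To my knowledge the best results are the following.

- Lin [L2]: for each $\gamma>0$ there is some $\beta_0(\gamma)>8\pi$ such that axial symmetry holds for $\beta\le\beta_0(\gamma)$.
- Gui and Moradifam [GM1]: axial symmetry holds for $0<\gamma\le b-1$.
- Bartolucci, Gui, Jevnikar and Moradifam [BGJM]: every solution has *one plane* of symmetry if $\gamma\le 3-b+\sqrt{2(3-b)(2-b)}$.

In particular, for $\gamma\ge4$ nothing was known beyond an unspecified neighbourhood of $\beta=8\pi$.

### New results

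**Theorem 1.** *There is an absolute constant $C_0\geq 1$ with the following property. Let $8\pi<\beta\le16\pi$ and $b=\beta/8\pi$. Every solution of (1.1) is axially symmetric if either*

*(a) $\gamma\ge C_0(b-1)$, or*

*(b) $0<\gamma\le(1+\sqrt{2-b})^2$.*

**Corollary.** *Lin's conjecture holds for all $\beta\le16\pi$ when $\gamma\in(0,1]\cup[C_0,\infty)$. It holds for all $\gamma>0$ when $\beta\le8\pi(1+1/C_0)$.*

Part (a) is the main result. The range in (b) contains that of [BGJM], and the conclusion is full axial symmetry.

**Theorem 2.** *Let $\gamma>0$ be arbitrary, let $8\pi<\beta\le16\pi$, and let $v$ solve (1.1).*

*(a) If $\nabla v(-n)=0$, then $v$ is axially symmetric. In particular, this holds if $v$ is invariant under one nontrivial rotation about $n$.*

*(b) If $\beta\le12\pi$, then $v$ is symmetric about a plane containing the axis.*

I do not prove the whole conjecture. What remains is the bounded region $(1+\sqrt{2-b})^2<\gamma<C_0(b-1)$, for solutions with $\nabla v(-n)\ne0$. The constant $C_0$ comes from a compactness argument and is not explicit.

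### Method

We use the idea of Gui and Moradifam [GM2], who treat the equation with $\gamma=0$. Each tangency between a solution and its mirror image costs a definite amount of mass. If topology forces more tangencies than the mass allows, the mirror is a plane of symmetry.

In [GM2] the cost comes from the Sphere Covering Inequality of [GM1], and the topology from the hairy ball theorem. For (1.1), the curvature hypothesis of that inequality fails on a polar cap, by a total amount that grows like $\gamma$. We therefore prove a pointwise version of the tangency count (Lemma 3), which can be localized to the opposite hemisphere. We control the bad hemisphere by rotating planes. A winding number then forces the extra tangency.

## 2. Normalization

Choose coordinates with $x_3=-\langle n,x\rangle$. Let $N=(0,0,1)=-n$ and $S=-N$. Write $\mathbb S^2_\pm=\{\pm x_3\ge0\}$. A plane is *vertical* if it contains the $x_3$-axis.

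Adding a suitable constant to $\beta v$ gives a function $u$ with

$$
\Delta u+V=\lambda,\qquad V=e^w,\quad w=u+\gamma x_3,\quad \lambda=\frac\beta{4\pi},\quad \int_{\mathbb S^2}V=\beta. \tag{2.1}
$$

Put $a=\lambda-2$. When $8\pi<\beta\le 16\pi$ we have $a=2(b-1)\in(0,2]$. Then

$$
\Delta w+e^w=2+f,\qquad f=a-2\gamma x_3. \tag{2.2}
$$

We recall the Kazdan–Warner identities [KW]. A conformal vector field $X$ satisfies $\int\Delta u\,(X\cdot\nabla u)=0$ and $\Delta\operatorname{div}X=-2\operatorname{div}X$. Multiplying (2.1) by $X\cdot\nabla u$ and integrating by parts gives

$$
\int V\Big(\gamma\,X\cdot\nabla x_3-\frac a2\operatorname{div}X\Big)=0 .
$$

Taking $X=\nabla x_3$ yields

$$
\gamma\int V(1-x_3^2)=-a\int Vx_3. \tag{2.3}
$$

Taking rotations, and then $X=\nabla x_i$, yields for $i=1,2$

$$
\int Vx_i=\int Vx_ix_3=0,\qquad\text{and hence}\qquad \int ux_i=\int ux_ix_3=0. \tag{2.4}
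$$

The last step uses (2.1) and the fact that $x_i$ and $x_ix_3$ are spherical harmonics.

## 3. Counting tangencies

Let $R$ be the reflection in a vertical plane. Then $w\circ R$ also solves (2.2). Put

$$
\varphi=w-w\circ R=u-u\circ R,
$$

and write $\bar F=(F+F\circ R)/2$ for any function $F$.

The function $\varphi$ is real analytic and satisfies $|\Delta\varphi|\le C|\varphi|$. Suppose $\varphi\not\equiv0$. In a conformal coordinate $z$ centred at a zero $p$, its lowest Taylor term is a harmonic polynomial of some degree $k\ge1$. Thus $|\nabla\varphi|\asymp|z|^{k-1}$. If $k\ge2$, we call $p$ a *tangency* of multiplicity $m_p=k-1$. Tangencies are isolated.

A point of the mirror circle is a tangency exactly when the normal derivative of $u$ vanishes there. Since $\varphi$ is odd, its leading term at such a point is a multiple of $\operatorname{Im}z^k$, with the mirror as real axis. So $m_p$ is the order of the zero of the normal derivative. The total order of the zeros of a periodic function is even. Therefore:

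$$
\text{if there is a tangency on the mirror circle, then }\ \sum_p m_p\ge2. \tag{3.1}
$$

Define

$$
P=e^{-\bar w}|\nabla\varphi|^2,\qquad D=P+4\big(\cosh(\varphi/2)-1\big).
$$

The zeros of $D$ are the tangencies, and $D\asymp|z|^{2m_p}$ near each of them.

**Lemma 3.** *Suppose $\varphi\not\equiv0$. In the sense of distributions,*

$$
\Delta\log D\ \ge\ -f\,\frac PD+4\pi\sum_pm_p\delta_p. \tag{3.2}
$$

*Moreover, on any open set where $\Psi$ is smooth and positive,*

$$
\Delta(\Psi D)\ \ge\ \Psi P\,(\Delta\log\Psi-f)+(D-P)\,\Delta\Psi. \tag{3.3}
$$

*Proof.* We compute in the metric $g=e^{\bar w}g_{\mathbb S^2}$. Put $c=\cosh(\varphi/2)$, $s=\sinh(\varphi/2)$ and $\hat f=e^{-\bar w}f$. By (2.2),

$$
\Delta_g\varphi=-2s,\qquad K_g=\tfrac12(c-\hat f),\qquad P=|\nabla\varphi|_g^2 .
$$

Let $B$ be the trace-free $g$-Hessian of $\varphi$. Bochner's formula and the chain rule give

$$
\Delta_gP=2|B|^2+4s^2-cP-\hat fP,\qquad \Delta_g(4c)=-4s^2+cP.
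$$

Also $\nabla P=2B\nabla\varphi-2s\nabla\varphi$ and $\nabla(4c)=2s\nabla\varphi$. Hence

$$
\Delta_gD=2|B|^2-\hat fP,\qquad \nabla D=2B\nabla\varphi .
$$

In dimension two, $|BY|^2=\frac12|B|^2|Y|^2$ for every vector $Y$. So, where $D>0$,

$$
\Delta_g\log D=\frac{2|B|^2(D-P)}{D^2}-\hat f\frac PD\ \ge\ -\hat f\frac PD .
$$

Near a tangency, $\log D-2m_p\log|z|$ is bounded and its Laplacian is bounded below. Isolated singularities of bounded subharmonic functions are removable, so (3.2) follows.

For (3.3), put $Y=\nabla\log\Psi$. Then

$$
\begin{aligned}
\Delta_g(\Psi D)={}&\Psi\big(2|B|^2+4B(\nabla\varphi,Y)+P|Y|^2\big)\\
&+\Psi P(\Delta_g\log\Psi-\hat f)+(D-P)\Delta_g\Psi .
\end{aligned}
$$

The first bracket is nonnegative, because $4|B(\nabla\varphi,Y)|\le2\sqrt2\,|B|\sqrt P\,|Y|$. Multiplying by $e^{\bar w}$ gives (3.3). ∎

We will use three weights:

$$
\Psi_j=\frac{e^{\gamma x_3}}{(1-x_3)^j}\quad(j=1,2),\qquad \Psi_*=\frac{e^{\gamma x_3}}{1-x_3^2}.
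$$

Away from their singularities,

$$
\Delta\log\Psi_j=j-2\gamma x_3,\qquad \Delta\log\Psi_*=2-2\gamma x_3 .
$$

Expanding the squares gives $|\nabla\log\Psi_j|^2\ge2j\gamma(1+x_3)$ and $|\nabla\log\Psi_*|^2\ge4\gamma\max(x_3,0)$. Thus all three weights have strictly positive Laplacian.

By (3.3), away from the singularities of $\Psi$,

$$
\Delta(\Psi D)\ge(D-P)\Delta\Psi\ge0 . \tag{3.4}
$$

This holds for $\Psi=\Psi_2$ and $\Psi=\Psi_*$ when $a\le2$, and also for $\Psi=\Psi_1$ when $a\le1$.

## 4. Proofs of Theorem 2 and Theorem 1(b)

### Proof of Theorem 2

Suppose $\Psi D$ is bounded for a weight satisfying (3.4). It then extends to a subharmonic function on $\mathbb S^2$, so it is constant. Since $\Delta\Psi>0$, (3.4) forces $D=P$, that is, $\varphi\equiv0$.

For (b), choose a vertical plane containing the vector $\nabla u(N)$. Then $\varphi$ vanishes to order at least two at $N$. So $D=O(1-x_3)$, and $\Psi_1D$ is bounded. Since $a\le1$, we get $\varphi\equiv0$.

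For (a), take the vertical planes through two orthogonal eigenvectors of the Hessian of $u$ at $N$. Since $\nabla u(N)=0$, each corresponding $\varphi$ vanishes to order at least three at $N$. So $\Psi_2D$ is bounded, and both planes are symmetry planes.

It follows that $\nabla u(S)=0$ as well. Hence $\Psi_*D$ is bounded for every vertical plane, and $u$ is axially symmetric. ∎

### Proof of Theorem 1(b)

We first check that $\int f^+\le8\pi$. If $2\gamma\le a$, then $\int f^+=4\pi a\le 8\pi$. Otherwise $\int f^+=2\pi(\gamma+a/2)^2/\gamma$, and we need $\gamma+a/2\le2\sqrt\gamma$. For $\gamma\le1$ this follows from $a/2<\gamma\le\sqrt\gamma$. For $\gamma\ge1$ it is the hypothesis $(\sqrt\gamma-1)^2\le2-b$.

If $\varphi\not\equiv0$, then $P<D$ almost everywhere. Integrating (3.2) gives

$$
4\pi\sum m_p<\int f^+\le8\pi .
$$

By (3.1), a vertical plane is therefore a symmetry plane whenever the normal derivative of $u$ vanishes somewhere on its circle.

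Let $\theta$ be the longitude. The derivative $u_\theta$ vanishes somewhere on the equator, so there is at least one vertical symmetry plane.

Suppose there is exactly one, say $\{x_2=0\}$. Then $u_\theta$ has no zero in $\{x_2>0\}$. So $V$ is strictly monotone in $\theta\in(0,\pi)$, in the same sense on every parallel. This gives $\int Vx_1\ne0$, contradicting (2.4).

Thus there are two vertical symmetry planes. Then $\nabla u(N)=0$, and Theorem 2(a) applies. ∎

## 5. Proof of Theorem 1(a)

Suppose the statement is false. Then there is a sequence of solutions that are not axially symmetric, with

$$
0<a\le2,\qquad a/\gamma\to0 .
$$

We omit the sequence index and pass to subsequences freely. Constants $C$ do not depend on the index.

By Theorem 1(b), $\gamma>1$. We may assume that one of the following holds.

- **Case I:** $\gamma\to\infty$.
- **Case II:** $\gamma$ is bounded and $a\to0$.

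After a rotation about the axis, $\varphi\not\equiv0$ for the reflection $R(x_1,x_2,x_3)=(x_1,-x_2,x_3)$. Put

$$
A=\max_{\{x_3=0\}}|\nabla\varphi|,\qquad M=\int_{\mathbb S^2_+}V,\qquad \eta=\max_{|x_3|\le3/4}V,
$$

and

$$
q=V-V\circ R=-\Delta\varphi .
$$

We have $A>0$, because tangencies are isolated. On the equator, $|\varphi|\le2A|x_2|$.

Steps 1–4 show that $\varphi/A$ converges to a nonzero harmonic function on $\mathbb S^2\setminus\{S\}$ with a critical point at $N$. Step 5 shows that this requires more mass than is available.

### Step 1. Estimates away from the poles

By (2.3),

$$
\int V(1-x_3^2)\le16\pi a/\gamma\to0,\qquad\int Vx_3<0 .
$$

So the mass concentrates at the poles, and for each fixed $t>-1$,

$$
M\le\frac\beta2+o(1),\qquad\int_{\{x_3<t\}}V\ge\frac\beta2-o(1). \tag{5.1}
$$

Write $u=\kappa+U$, where $\kappa$ is a constant and

$$
U(x)=\frac1{2\pi}\int\log\frac2{|x-y|}\,V(y)\,dy\ \ge0 .
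$$

Since $U\ge0$ and $\gamma>1$, we have $M\ge2\pi e^\kappa(e^\gamma-1)/\gamma\ge\pi e^{\kappa+\gamma}/\gamma$. Hence

$$
V\le\pi^{-1}M\gamma\,e^{-\gamma(1-x_3)}e^U. \tag{5.2}
$$

Let $K$ be a compact set avoiding the poles, and $K'$ a compact neighbourhood of $K$ that also avoids them. The mass $\mu=\int_{K'}V$ tends to zero. As in Brezis–Merle [BM], Jensen's inequality gives

$$
e^{3U(x)}\le C\int_{K'}\Big(\frac2{|x-y|}\Big)^{3\mu/2\pi}\frac{V(y)}\mu\,dy\qquad(x\in K).
$$

So $e^U$ is bounded in $L^3(K)$, and by (5.2) so is $V$. Since $K$ is arbitrary, the formula for $U$ and Hölder's inequality show that

$$
U\text{ is bounded in }C^1_{\rm loc}(\mathbb S^2\setminus\{N,S\}). \tag{5.3}
$$

In particular $A\le C$.

In Case I, (5.2) and (5.3) show that $V\to0$ locally uniformly away from the poles, and

$$
\gamma\eta\le CM\gamma^2e^{-\gamma/4}=o(M). \tag{5.4}
$$

In Case II, the bound $V\ge e^{\kappa-\gamma}$ forces $e^\kappa\to0$. So again $V\to0$ locally uniformly away from the poles, and $\gamma\eta\to0$.

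In Case II we also claim that

$$
\max_{\mathbb S^2_+}V\to0. \tag{5.5}
$$

Suppose this maximum tends to infinity. The maximum points tend to $N$, and the right side of (2.2) is bounded. Rescaling at these points gives a solution of $\Delta W+e^W=0$ on $\mathbb R^2$ with $\int e^W\le\liminf M\le4\pi$. But every entire solution of finite mass has mass $8\pi$, by Chen–Li [CL].

Hence $V$ is bounded on $\{x_3\ge-1/2\}$. Then $U$ is bounded on $\mathbb S^2_+$, and $V\le Ce^\kappa\to0$ there. This proves (5.5).

### Step 2. The northern hemisphere

We claim that

$$
|\varphi|\le CA\quad\text{on }\{0\le x_3\le\tfrac12\}, \tag{5.6}
$$

and that, for every $\zeta\in C^1(\mathbb S^2_+)$,

$$
\Big|\int_{\mathbb S^2_+}\zeta q\Big|\le o(1)\,A\,\|\zeta\|_{C^1}. \tag{5.7}
$$

In Case II, (5.5) gives $|\Delta\varphi|\le o(1)|\varphi|$ on $\mathbb S^2_+$. Hence $\max_{\mathbb S^2_+}|\varphi|\le2A+o(1)\max_{\mathbb S^2_+}|\varphi|$, and both claims follow.

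In Case I the northern mass need not be small, and we use rotating planes. Write points of $\mathbb S^2_+$ as

$$
x=(x_1,\varrho\sin\alpha,\varrho\cos\alpha),\qquad \varrho=\sqrt{1-x_1^2},\quad|\alpha|\le\pi/2 .
$$

The area element is $dx_1\,d\alpha$. For $0<\tau<\pi/2$, let $R_\tau$ be the reflection $\alpha\mapsto2\tau-\alpha$, and set

$$
\Sigma_\tau=\{\tau<\alpha<\pi/2\},\qquad Z_\tau=w\circ R_\tau-w,\qquad\varepsilon=4A/\gamma .
$$

Note that $\varepsilon\to0$. We show that $Z_\tau\ge0$ in $\Sigma_\tau$ for all $\tau\in[\varepsilon,\pi/2)$.

*Boundary values.* On $\{\alpha=\tau\}$ we have $Z_\tau=0$. On $\{\alpha=\pi/2\}$, put $s=(R_\tau x)_3=\varrho\sin2\tau$, so that

$$
Z_\tau(x)=\gamma s+U(R_\tau x)-U(x).
$$

We use (5.3) in three cases, with $\gamma$ large.

- If $s\ge1/2$, then $U\ge0$ gives $Z_\tau\ge\gamma/2-C\ge0$.
- If $s<1/2$ and $\tau\ge\pi/4$, an arc of length at most $\pi s/2$ in $\{0\le x_3\le1/2\}$ joins $x$ to $R_\tau x$. So $Z_\tau\ge(\gamma-C)s\ge0$.
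- If $s<1/2$ and $\varepsilon\le\tau<\pi/4$, such an arc joins $Rx$ to $R_\tau x$. Since $s\ge\tau\varrho$,
$$
Z_\tau\ge(\gamma-C)s-|\varphi(x)|\ge(\gamma\tau/2-2A)\varrho\ge0 .
$$

*Interior values.* Fix one solution of the sequence. By (2.2),

$$
\Delta Z_\tau+c_\tau Z_\tau=-2\gamma\big((R_\tau x)_3-x_3\big)<0\quad\text{in }\Sigma_\tau,
$$

where $0\le c_\tau\le\max V$.

We argue as in Berestycki–Nirenberg [BN]. The maximum principle holds for $\Delta+c_\tau$ on open sets of sufficiently small area. So $Z_\tau\ge0$ for $\tau$ near $\pi/2$.

Whenever $Z_\tau\ge0$, the strict differential inequality gives $Z_\tau>0$ in $\Sigma_\tau$. For nearby $\tau'\ge\varepsilon$, the function $Z_{\tau'}$ is then positive outside a set of small area, and hence nonnegative throughout $\Sigma_{\tau'}$. The set of $\tau$ with $Z_\tau\ge0$ is therefore nonempty, open and closed in $[\varepsilon,\pi/2)$.

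*Consequences.* The same argument applies to $w\circ R$. Suppressing $x_1$, we obtain

$$
w(\alpha)\le w(2\varepsilon-\alpha),\qquad w(-\alpha)\le w(\alpha-2\varepsilon)\qquad(\varepsilon<\alpha<\pi/2). \tag{5.8}
$$

We have $|\nabla w|\le\gamma+C$ on $\{|x_3|\le3/4\}$. So (5.8) gives $|\varphi|\le2\varepsilon(\gamma+C)\le CA$ at points with $x_3\le1/2$ and $|\alpha|>\varepsilon$. For $|\alpha|\le\varepsilon$ the same bound is immediate. This proves (5.6).

For (5.7), fix $x_1$. Since $q$ is odd in $\alpha$, we may take $\zeta$ odd in $\alpha$, with Lipschitz constant $L$ in that variable. Suppose first that $\zeta\ge0$ for $\alpha>0$. By (5.8),

$$
\begin{aligned}
\int_0^{\pi/2}\zeta(\alpha)V(-\alpha)\,d\alpha
&\le L\varepsilon\int_{-\varepsilon}^0V\,d\alpha+\int_{-\varepsilon}^{\pi/2-2\varepsilon}\zeta(\alpha+2\varepsilon)V(\alpha)\,d\alpha\\
&\le\int_0^{\pi/2}\zeta V\,d\alpha+3L\varepsilon\int_{-\pi/2}^{\pi/2}V\,d\alpha .
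\end{aligned}
$$

The same holds with $V(\alpha)$ and $V(-\alpha)$ interchanged. A general odd $\zeta$ is the difference $(\zeta+L\alpha)-L\alpha$ of two functions of this kind. Integrating in $x_1$ gives

$$
\Big|\int_{\mathbb S^2_+}\zeta q\Big|\le CL\varepsilon=4CLA/\gamma,
$$

which proves (5.7).

### Step 3. The harmonic limit

By (3.4), $\Psi_2D$ is subharmonic on $\mathbb S^2_-$. On the equator, $\Psi_2=1$ and $e^\kappa\le V\to0$, so $D\le Ce^{-\kappa}A^2$ there. On $\mathbb S^2_-$ we have $\Psi_2D\ge\frac14e^{-\kappa-\bar U}|\nabla\varphi|^2$. The maximum principle therefore gives

$$
|\nabla\varphi|\le CA\,e^{\bar U/2}\quad\text{on }\mathbb S^2_-. \tag{5.9}
$$

By (5.3), (5.6) and (5.9), $\varphi/A$ is locally bounded in $\{-1<x_3<1/2\}$. Its Laplacian tends to zero locally uniformly there, because $V$ does. So $\varphi/A$ converges in $C^1_{\rm loc}$ to an odd harmonic function $\varphi_\infty$. This limit is nonzero, since $\max_{\{x_3=0\}}|\nabla\varphi_\infty|=1$.

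Let $H$ be the harmonic extension to $\mathbb S^2_+$ of the values of $\varphi$ on the equator. Given $\chi\in C^\infty(\mathbb S^2_+)$, solve $-\Delta\zeta=\chi$ with $\zeta=0$ on the equator. By (5.7),

$$
\int_{\mathbb S^2_+}(\varphi-H)\chi=\int_{\mathbb S^2_+}\zeta q=o(A).
$$

Also $H/A$ converges uniformly. Thus $\varphi_\infty$ extends harmonically to $\mathbb S^2\setminus\{S\}$, and $\varphi/A\to\varphi_\infty$ when tested against smooth functions on $\mathbb S^2_+$.

Use the coordinate $z=(x_1+ix_2)/(1-x_3)$. In it $S=0$, $N=\infty$, and $R$ is complex conjugation. Then

$$
\varphi_\infty=\operatorname{Im}\Phi,\qquad\Phi(z)=\sum_{j\ge1}b_jz^{-j}\not\equiv0,\qquad b_j\in\mathbb R. \tag{5.10}
$$

### Step 4. The coefficient $b_1$ vanishes

We want to pass to the limit in (2.4). This needs an estimate near $S$, where the solutions concentrate.

Let $\nu=\bar V\,dx/4\pi$. This measure is $R$-invariant and has mass $\lambda\le4$, and

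$$
\tfrac12\bar U(x)=\int\log\frac2{|x-y|}\,d\nu(y).
$$

*A pointwise bound.* We first show that

$$
|\varphi|\le CA\,|x_2|\,e^{\bar U/2}\qquad\text{for }|z|\le1/4. \tag{5.11}
$$

We may assume $\operatorname{Im}z>0$. Consider the segments from $z$ to the real axis whose direction $e$ is within $\pi/4$ of the downward vertical. They lie in the disc of radius $1/2$ and have length at most $\sqrt2\operatorname{Im}z$.

For $z'$ on such a segment and $y\ne z$ in the unit disc,

$$
|z'-y|\ge|z-y|\,|\sin\angle(e,y-z)| .
$$

By averaging over $e$, we can choose a direction with

$$
\int_{|y|\le1}\log\frac1{|\sin\angle(e,y-z)|}\,d\nu(y)\le C .
$$

Chordal and Euclidean distances are comparable in the unit disc. The northern mass contributes $O(1)$ to $\bar U$ on the segment. Hence $\bar U(z')\le\bar U(z)+C$ along this segment. Since $\varphi=0$ at its endpoint, integrating (5.9) gives (5.11).

*Uniform integrability.* Choose $h$ with $\nu\{x_3<h\}=\lambda/4$. By (5.1), $h\to-1$. For a point $x$ with $x_3\neq h$, set

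$$
\nu'=\begin{cases}\nu|_{\{y_3<h\}}&\text{if }x_3>h,\\[2pt] \frac13\,\nu|_{\{y_3>h\}}&\text{if }x_3<h.\end{cases}
$$

In both cases $\nu'$ has mass $\lambda/4\le1$ and is supported at distance at least $|x_3-h|$ from $x$. The remainder $\nu-\nu'$ is nonnegative and $R$-invariant, with mass at most $3$. Let $\hat\nu$ be its normalization to a probability measure. Only two measures $\hat\nu$ occur as $x$ varies.

By symmetry and Jensen's inequality,

$$
e^{\bar U(x)/2}\le\frac2{|x_3-h|}\int\Big(\frac4{|x-y|\,|x-Ry|}\Big)^{3/2}d\hat\nu(y).
$$

At least one of $|x-y|$ and $|x-Ry|$ is at least $|x_2|$. Combining this with (5.11), we get

$$
|\varphi(x)\,x_2\,(x_3-h)|\le CA\int|x-y|^{-3/2}\,d\hat\nu(y)\qquad\text{for }|z|\le 1/4 .
$$

Consequently, for $\sigma\le1/4$,

$$
\int_{\{|z|<\sigma\}}|\varphi\,x_2\,(x_3-h)|\le CA\,\sigma^{1/2}. \tag{5.12}
$$

*Passage to the limit.* By (2.4), $\int_{\mathbb S^2}\varphi\,x_2(x_3-h)=0$. Divide by $A$ and use Step 3, (5.12) and $h\to-1$. This gives

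$$
\Big|\int_{\{|z|>\sigma\}}\varphi_\infty\,x_2(1+x_3)\Big|\le C\sigma^{1/2}.
$$

Since $x_2=(1-x_3)\operatorname{Im}z$, only the term $j=1$ of (5.10) contributes. As $\sigma\to0$, the integral tends to $-\pi b_1\int_{-1}^1(1-t^2)\,dt$. Hence $b_1=0$.

### Step 5. The tangency count

Let $\ell\ge2$ be the first index with $b_\ell\ne0$. Fix $r\in(1/2,1)$ such that $\Phi'\ne0$ on the circle $|z|=r$. By the argument principle, $\Phi'$ has winding number $-d$ on this circle, where

$$
d=\ell+1+\#\{\text{zeros of }\Phi'\text{ in }r<|z|<\infty\}\ \ge3. \tag{5.13}
$$

Zeros are counted with multiplicity. By $C^1$ convergence, $\varphi_z$ eventually has the same winding number, and $|\varphi_z|\ge A/C$ on the circle.

Let $T$ be the total multiplicity of the tangencies in $\{|z|<r\}$.

*Topology gives $d+T\ge4$.* This is clear if $d\ge4$. If $d=3$, then $z^3\Phi'(z)$ has no zero in $|z|\ge r$, including at infinity. It is real on the real axis, so it has the same sign at $r$ and at $-r$. Therefore $\Phi'(r)$ and $\Phi'(-r)$ have opposite signs.

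On the real axis, $\Phi'$ is the normal derivative of $\varphi_\infty$. So the normal derivative of $\varphi$ eventually changes sign on $(-r,r)$, and $T\ge1$.

*The mass gives $d+T<4$.* Let $J=(1-x_3)^2$, so that $g_{\mathbb S^2}=J|dz|^2$. Put

$$
\mathcal L=\log(Je^{\bar w}D)=\log\Big(4|\varphi_z|^2+4Je^{\bar w}\big(\cosh(\varphi/2)-1\big)\Big).
$$

We have $\Delta(\bar w+\log J)=f-\bar V$, and $f>0$ on $\mathbb S^2_-$. So (3.2) gives $\Delta\mathcal L\ge-\bar V+4\pi\sum m_p\delta_p$ there. Integrating over $\{|z|<r\}$,

$$
\oint_{|z|=r}\partial_r\mathcal L\,|dz|\ \ge\ 4\pi T-(\beta-M). \tag{5.14}
$$

We now compute this flux. Near the circle, $q=(V\circ R)(e^\varphi-1)$ satisfies $|q|+|\nabla q|\le C\gamma\eta A$. Since $\gamma\eta\to0$, interior estimates bound $\varphi/A$ in $C^2$ there. Also $e^{\bar w}\le\eta$ and $|\nabla\bar w|\le C\gamma$. Thus, on the circle,

$$
\partial_r\mathcal L=\partial_r\log|\varphi_z|^2+O(\gamma\eta).
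$$

In polar coordinates $z=re^{i\theta}$,

$$
r\,\partial_r\log|\varphi_z|-\partial_\theta\arg\varphi_z=2\operatorname{Re}\frac{\bar z\,\varphi_{z\bar z}}{\varphi_z}=O(\eta).
$$

So the flux equals $-4\pi d+O(\gamma\eta)$, and (5.14) becomes

$$
4\pi(d+T)\le\beta-M+O(\gamma\eta).
$$

In Case I, (5.4) shows that the right side is eventually at most $16\pi-M/2$, which is less than $16\pi$. In Case II it is at most $8\pi+o(1)$.

In both cases $d+T<4$, contradicting $d+T\ge4$. This proves Theorem 1(a). ∎
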